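\documentclass[a4paper,12pt]{scrartcl}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[shortlabels]{enumitem}

\newcommand{\F}{\mathbb{F}}
\newcommand{\cS}{\mathcal{S}}
\DeclareMathOperator{\PG}{PG}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\wt}{wt}
\DeclareMathOperator{\diag}{diag}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}[lemma]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[lemma]{Remark}
\newtheorem{example}[lemma]{Example}

\title{A short proof of the structure theorems for\\
large partial plane spreads in $\PG(6,2)$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Honold, Kiermaier and Kurz classified the partial plane spreads in $\PG(6,2)$
of sizes $17$ and $16$. We give a short proof of all structural statements of
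their classification. The hole sets are determined by one inequality and one
projection, with no case distinction on the dimension of their span. Four
explicit constructions show without a computer that every case occurs. The
numbers of isomorphism types, originally found by exhaustive search, are not
re-derived.
\end{abstract}

\subsection*{MSC Classification}
51E14; 51E20; 94B05

\section{Introduction}

A partial plane spread is a set of pairwise disjoint planes in a projective
geometry. In $\PG(6,2)$ it has at most $17$ members
\cite{HongPatel,Beutelspacher}. Honold, Kiermaier and Kurz
\cite[Th.~1 and~2]{HKK} classified those of sizes $17$ and $16$, and deduced
classifications of certain MRD codes and optimal subspace codes. Their theorems
have a structural part, which describes the set $N$ of uncovered points, and a
numerical part, which counts isomorphism types by computer.

The difficult structural case is size $16$. In \cite{HKK}, the hyperplane
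spectrum is computed for each value of $\dim\langle N\rangle$. The values $5$,
$6$ and $7$ then receive separate proofs, based on a table of multiplicities in
codimension $2$ and five further lemmas. The five resulting point sets also
appear in the computer tables of doubly-even codes in \cite{HHKKW}, and they can
be extracted from the classification of self-orthogonal codes \cite{Pless} by
going through subcodes. Related small multisets are treated by hand in
\cite{KK}; for a survey see \cite{Kurz}.

The proof given here needs no spectrum and no classification of codes. An
inequality shows that $N$ contains two intersecting lines. After projection from
their common point, at most ten points remain unpaired, and linear algebra shows
that these form the empty set or a coset of a $3$-subspace. The structure of $N$
can then be read off. The same linear algebra settles size $17$.

We state plainly where this falls short of the full theorems of \cite{HKK}.
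Theorems~\ref{thm:17} and~\ref{thm:16} below contain all their assertions
\emph{except the numbers of isomorphism types} ($715$, $14445$ and their
subdivisions), and are proved without using any result of \cite{HKK}. For the
numbers we have no new proof. We only derive the facts on which the computer
searches rely.

The individual tools are known. The divisibility of hole sets is taken from
\cite{HKK2,HHKKW}. The bound $\dim\langle N\rangle\le7$ is remarked in
\cite{HKK}, where the lines in $N$ are also counted by a third moment in the
case $\dim\langle N\rangle=7$. Projection from a point is a standard device for
divisible multisets, see \cite{KK}. Lemma~\ref{lem:small}(b) is a special case of
classical results on Reed--Muller codes \cite{KT}, and the link between these
codes and self-orthogonality is also used in \cite{HOR}. Our examples follow the
method of prescribed automorphisms \cite{KM}. The contribution of this note is
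the proof of Proposition~\ref{prop:15}, together with examples that can be
checked by hand.

Section~\ref{sec:pre} collects the tools. Sections~\ref{sec:17}
and~\ref{sec:16} treat the sizes $17$ and $16$, and Section~\ref{sec:numbers}
describes what is left to the computer.

\section{Preliminaries}\label{sec:pre}

\subsection{Partial spreads}

Let $V$ be a vector space over $\F_2$ of finite dimension $v\ge3$. Dimensions
are algebraic. Points are identified with nonzero vectors, and lines, planes and
solids are the subspaces of dimension $2$, $3$ and $4$. The zero vector is
omitted when a subspace is regarded as a point set. A \emph{$3$-coset} is a coset
of a $3$-subspace. A $3$-coset $A$ with $0\notin A$ is an \emph{affine solid};
then $\langle A\rangle$ is a solid and $\langle A\rangle\setminus A$ is a plane.
A \emph{projective basis} of a $6$-dimensional space is a set of seven points,
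any six of which are linearly independent.

The members of a partial plane spread $\cS$ are its \emph{blocks}, and the
points on no block are its \emph{holes}. We write $N$ for the set of holes.
If $N$ contains a plane, $\cS$ is \emph{extendible}; otherwise it is
\emph{complete}.

All examples will be verified in the same way. The images of a plane $B$ under a
group $G\le\GL(V)$ cover exactly the $G$-orbits that meet $B$. If at most $m$
planes cover $7m$ points, they form a partial spread of size $m$.

\subsection{Doubly-even sets}

For $X\subseteq V$ and $f\colon V\to\F_2$ put
$\wt_X(f)=\#\{x\in X\mid f(x)=1\}$. An \emph{affine function} is a linear form
plus a constant. We call $X$
\begin{itemize}
\item \emph{doubly-even} if $4\mid\wt_X(f)$ for all affine functions $f$;
\item \emph{orthogonal} if $2\mid\wt_X(fg)$ for all affine functions $f,g$.
\end{itemize}
Doubly-even sets are orthogonal, because
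$\wt_X(f+g)=\wt_X(f)+\wt_X(g)-2\wt_X(fg)$. A $3$-coset is doubly-even, its
weights being $0$, $4$ and $8$. Removing a doubly-even subset from a doubly-even
set leaves a doubly-even set.

\begin{lemma}\label{lem:div}
Let $N$ be the hole set of a partial plane spread in $V$. Then $4\mid\wt_N(u)$
for every linear form $u$. In particular, $N$ is doubly-even if $\#N=8$, and
$N\cup\{0\}$ is doubly-even if $\#N=15$.
\end{lemma}

\begin{proof}
The form $u$ has weight $0$ or $2^{v-1}$ on $V$, and weight $0$ or $4$ on each
block. For the second statement use $\wt_X(u+1)=\#X-\wt_X(u)$.
\end{proof}

\begin{lemma}\label{lem:small}
Let $X$ be a nonempty orthogonal set whose affine hull has dimension $k$.
\begin{enumerate}[(a)]
\item $2(k+1)\le\#X$.
\item If $\#X\le10$, then $X$ is a $3$-coset.
\end{enumerate}
\end{lemma}

\begin{proof}
The restrictions of the affine functions to $X$ form a $(k+1)$-dimensional
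subspace of $\F_2^X$ which is contained in its orthogonal complement. This
gives~(a).

In~(b) we have $k\le4$, so we may regard $X$ as a subset of $\F_2^4$. Its
indicator function is orthogonal to the $11$-dimensional space of polynomial
functions of degree at most $2$. The orthogonal complement of this space has
dimension $16-11=5$. It contains the affine functions, since polynomials of
degree at most $3$ have even weight on $\F_2^4$, and so it consists of them.
Thus the indicator function of $X$ is affine and not constant, and $X$ is an
affine hyperplane of $\F_2^4$.
\end{proof}

\section{Maximum partial plane spreads in $\PG(6,2)$}\label{sec:17}

Let $v=7$, so that $\#N=127-7\#\cS$. A single hole is excluded by
Lemma~\ref{lem:div}, whence $\#\cS\le17$.

\begin{theorem}\label{thm:17}
The hole set $N$ of a partial plane spread of size $17$ in $\PG(6,2)$ is an
affine solid. The blocks cut the plane $\langle N\rangle\setminus N$ into one
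plane, or a line and four points, or seven points. Each of these three
\emph{types} $(3^1)$, $(2^11^4)$, $(1^7)$ occurs.
\end{theorem}

\begin{proof}
We have $\#N=8$, so $N$ is a $3$-coset by Lemmas~\ref{lem:div}
and~\ref{lem:small}(b), and $0\notin N$. The plane $\langle N\rangle\setminus N$
has no holes and is therefore partitioned by its intersections with the blocks.
Any two lines of a plane meet, which leaves the three stated types. They are
realized in the following examples.
\end{proof}

\begin{example}[type $(3^1)$, the classical construction \cite{Beutelspacher}]
Let $V=W\times\F_{16}$, where $W$ is a $3$-subspace of $\F_{16}$. The $16$ planes
$\{(w,cw)\mid w\in W\}$, $c\in\F_{16}$, cover all points outside the solid
$0\times\F_{16}$. Add any plane of this solid.
\end{example}

\begin{example}[type $(2^11^4)$]
Let $\F_4=\F_2(\omega)$ and $V=\F_4^3\times\F_2$, and call the last
coordinate~$z$. Let $G=\{\diag(a,b,c)\mid abc=1\}$, a group of order $9$, act on
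the first three coordinates. Its orbits on $\F_4^3\setminus\{0\}$ are $X_i$ (only
$x_i$ is nonzero, length $3$), $Y_i$ (only $x_i$ is zero, length $9$) and $Z_c$
($x_1x_2x_3=c\ne0$, length $9$). The table lists four planes, with $y\in\F_4$ and
$e\in\F_2$ as parameters, and the orbits they meet.
\[
\begin{array}{l|l|l|c}
\text{plane} & z=0 & z=1 & \text{images}\\ \hline
\{(0,0,y,e)\} & X_3 & \{0\},X_3 & 1\\
\{(e,y,y^2,e)\} & Y_1 & X_1,Z_1 & \le3\\
\{(y,\omega^2e,y^2,0)\} & X_2,Y_2,Z_{\omega^2} & & \le3\\
\langle(0,\omega,\omega,1),(\omega,1,\omega,1),(1,0,1,1)\rangle
 & Y_3,Z_1,Z_\omega & Y_1,Y_2,Z_\omega,Z_{\omega^2} & \le9
\end{array}
\]
The second and third plane are fixed by $\diag(1,\omega,\omega^2)$ and
$\diag(\omega,1,\omega^2)$, respectively. The other four points of the last plane
are $(\omega,\omega^2,0,0)$, $(1,\omega,\omega^2,0)$, $(\omega^2,1,\omega^2,0)$
and $(\omega^2,\omega^2,1,1)$.

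So at most $16$ planes cover all points except the $15$ points $(x,0,0,0)$,
$x\ne0$, and $(x,y,0,1)$, $y\ne0$. Add the plane
$\{(x,e,0,e)\mid x\in\F_4,\ e\in\F_2\}$. The holes are now the points
$(x,y,0,1)$ with $y\in\{\omega,\omega^2\}$, and the added block meets
$\langle N\rangle\setminus N=\F_4\times\F_2\times0\times0$ in a line.
\end{example}

\begin{example}[type $(1^7)$]
Let $\F_8=\F_2(\alpha)$ with $\alpha^3=\alpha+1$, and let
$V=\F_8\times\F_8\times\F_2$. Let $t\in\F_8^*$ act by
$(x,y,z)\mapsto(tx,ty,z)$. The orbits with $(x,y)\ne(0,0)$ have length $7$ and
are determined by $z$ and the slope $y/x\in\F_8\cup\{\infty\}$. The following
planes have the indicated slopes.
\[
\begin{array}{l|l|l}
\text{plane} & z=0 & z=1\\ \hline
\langle(1,0,0),(0,1,0),(\alpha,\alpha^2,1)\rangle
 & 0,\infty,1 & \alpha,\alpha^6,\alpha^5,\alpha^3\\
\langle(1,\alpha,0),(\alpha,\alpha^4,0),(\alpha^2,0,1)\rangle
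 & \alpha,\alpha^3,\alpha^6 & 0,\alpha^2,1,\alpha^4
\end{array}
\]
Their images and the three planes $\{(x,cx,0)\mid x\in\F_8\}$,
$c\in\{\alpha^2,\alpha^4,\alpha^5\}$, are at most $17$ planes. They cover all
points except the eight points $(0,y,1)$. Each of the seven images of the first
plane meets $\langle N\rangle\setminus N=0\times\F_8\times0$ in a single point.
\end{example}

\section{Partial plane spreads in $\PG(6,2)$ of size $16$}\label{sec:16}

\begin{theorem}\label{thm:16}
Let $\cS$ be a partial plane spread of size $16$ in $\PG(6,2)$ with hole set $N$.
\begin{enumerate}[(a)]
\item If $\cS$ is extendible, then $N$ is the disjoint union of a plane $E$ and
an affine solid $A$. With $d=\dim(E\cap\langle A\rangle)\in\{0,1,2,3\}$ we have
$\dim\langle N\rangle=7-d$. For $d=3$, $N$ is a solid. For $d=2$, $N$ is the
union of three planes through a line $L$ whose images in $V/L$ are linearly
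independent points.
\item If $\cS$ is complete, then $N$ is the union of seven lines through a point
$p$ whose images form a projective basis of $V/\langle p\rangle$. In particular,
$\dim\langle N\rangle=7$.
\end{enumerate}
Each of these five hole sets is unique up to $\GL(V)$, and each of them occurs.
\end{theorem}

\subsection{Hole configuration}

By Lemma~\ref{lem:div}, the next result applies to the hole set of $\cS$. It
holds in any ambient dimension.

\begin{proposition}\label{prop:15}
Let $N$ be a set of $15$ points such that $M=N\cup\{0\}$ is doubly-even. Then
exactly one of the following holds.
\begin{enumerate}[(a)]
\item $N$ is the disjoint union of a plane and an affine solid.
\item $N$ contains no plane, $\dim\langle N\rangle=7$, and $N$ is the union of
seven lines through a point $p$ whose images form a projective basis of
$\langle N\rangle/\langle p\rangle$.
\end{enumerate}
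\end{proposition}

\begin{proof}
\emph{Step 1: $N$ contains two intersecting lines.}
Lemma~\ref{lem:small}(a), applied to $M$, gives $\dim\langle N\rangle\le7$. For a
linear form $u$ on $\langle N\rangle$ put
\[
s(u)=\sum_{x\in M}(-1)^{u(x)}=16-2\wt_M(u)\in\{16,8,0,-8\}.
\]
The value $-16$ is excluded by $0\in M$. Hence $s(u)^3-64s(u)\ge0$ for all $u$,
and $s(0)^3-64s(0)=3072$.

Now average over the at most $128$ forms $u$. The mean of $(-1)^{u(x)}$ is $1$
for $x=0$ and $0$ otherwise. So the mean of $s$ is $1$, and the mean of $s^3$ is
the number of triples in $M^3$ with sum zero. There are $1+3\cdot15=46$ such
triples with a zero entry, and $6\ell$ others, where $\ell$ is the number of
lines in $N$. Therefore
\[
46+6\ell-64\ \ge\ \frac{3072}{128}=24,
\]
that is, $\ell\ge7$. Seven lines on $15$ points cannot be pairwise disjoint. Let
$p$ be the common point of two of them.

\emph{Step 2: projection from $p$.}
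Put $D=\{x\in M\mid x+p\in M\}$ and $T=M\setminus D$. The set $D$ contains $0$
and both lines, so $\#T\le10$. Let $\bar D$ and $\bar T$ be the images in
$V/\langle p\rangle$. The projection is two-to-one on $D$ and one-to-one on $T$.
Hence every $\F_2$-valued function $h$ on $V/\langle p\rangle$, viewed also as a
function on $V$, satisfies
\begin{equation}\label{eq:proj}
\wt_M(h)=2\wt_{\bar D}(h)+\wt_{\bar T}(h).
\end{equation}
Taking for $h$ a product of two affine functions shows that $\bar T$ is
orthogonal. By Lemma~\ref{lem:small}(b), $\bar T$ is empty or a $3$-coset. So
$\#\bar D\in\{8,4\}$, and $\bar T$ is doubly-even. Taking for $h$ a linear form
in \eqref{eq:proj} now shows that $\wt_{\bar D}(h)$ is always even, which means
that the elements of $\bar D$ sum to zero. Thus $B=\bar D\setminus\{0\}$ consists
of seven or three points with sum zero.

\emph{Step 3: the two cases.}
If $B$ contains a line, its preimage is a $3$-subspace contained in $M$. The
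remaining eight elements of $M$ form a doubly-even set avoiding $0$. By
Lemma~\ref{lem:small}(b) this is an affine solid, and (a) holds.

Suppose that $B$ contains no line. A nonempty set of at most three points with
sum zero is a line. Hence $\#B=7$, $T=\emptyset$, and $N$ is the union of the
seven lines through $p$ that correspond to $B$. No nonempty proper subset of $B$
has sum zero, since it or its complement would have at most three elements. So
any six points of $B$ are independent, and $B$ is a projective basis of its
$6$-dimensional span. Finally, the image of a plane contains a line, so $N$
contains no plane. Thus (b) holds.
\end{proof}

\begin{remark}
For $v\equiv1\pmod3$, $v\ge7$, partial plane spreads of sizes $(2^v-9)/7$ and
$(2^v-16)/7$ have $8$ and $15$ holes. The arguments above determine their hole
sets without any change. This extension is stated in \cite{HKK}.
\end{remark}

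\subsection{Extendible partial plane spreads}

\begin{proof}[Proof of Theorem~\ref{thm:16}, extendible case]
As $N$ contains a plane, Proposition~\ref{prop:15} gives $N=E\cup A$ with $E$ and
$A$ disjoint. We have $\dim\langle N\rangle=3+4-d$, and $L=E\cap\langle A\rangle$
lies in the plane $E'=\langle A\rangle\setminus A$. If $d=3$, then $E=E'$ and
$N=\langle A\rangle$. If $d=2$, then $A$ consists of two cosets of $L$, and each
forms a plane together with $L$. So $N$ is a union of three planes through $L$.
Their images span the $3$-dimensional space $\langle N\rangle/L$ and are
therefore independent.

For uniqueness, extend a basis of $L$ to bases of $E$ and of $E'$, and add one
vector of $A$. This gives a basis of $\langle N\rangle$ in which the description
of $N$ depends only on $d$.

For existence, take a partial spread of size $17$ with hole set $A$ and delete a
block $E$. Then $d$ is the dimension in which $E$ meets
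$\langle A\rangle\setminus A$. The three types in Theorem~\ref{thm:17} provide
$d=3,2,1$. The value $d=0$ is provided by any of them, since at most seven blocks
meet that plane.
\end{proof}

\subsection{Complete partial plane spreads}

\begin{proof}[Proof of Theorem~\ref{thm:16}, complete case]
As $N$ contains no plane, its structure is given by
Proposition~\ref{prop:15}(b). Choose points $b_1,\dots,b_6\ne p$ on six of the
lines. Then $p,b_1,\dots,b_6$ is a basis of $V$, and the seventh line is
$\langle p,b_1+\dots+b_6\rangle$. This proves uniqueness. Existence is shown by
the next example.
\end{proof}

\begin{example}
Let $V=\F_8\times\F_8\times\F_2$ with $\alpha^3=\alpha+1$ as before, but let
$t\in\F_8^*$ act by $(x,y,z)\mapsto(tx,t^{-1}y,z)$. The point $p=(0,0,1)$ is
fixed. For each $z$ there are nine further orbits, all of length $7$: the
$x$-axis, the $y$-axis, and the sets $xy=c$ with $c\in\F_8^*$. The set
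$\Lambda=\{0,\alpha,\alpha^2,\alpha^4\}$ is an additive group. With
$\lambda\in\Lambda$ and $e\in\F_2$ as parameters, the following planes meet the
indicated orbits, where $c$ stands for $xy=c$.
\[
\begin{array}{l|l|l}
\text{plane} & z=0 & z=1\\ \hline
\{(\lambda,\lambda+e,e)\}
 & \alpha^2,\alpha^4,\alpha & y\text{-axis},\ \alpha^4,\alpha,\alpha^2\\
\{(\lambda+e,\lambda^2,e)\}
 & \alpha^3,\alpha^6,\alpha^5 & x\text{-axis},\ \alpha^5,\alpha^3,\alpha^6
\end{array}
\]
Their images, together with $\F_8\times0\times0$ and $0\times\F_8\times0$, are at
most $16$ planes. They cover all points except the $15$ points on the lines
$\langle p,(t,t^{-1},0)\rangle$, $t\in\F_8^*$.

If these holes contained a plane, three of the points $(t,t^{-1})$ would be
collinear. Then $(r+t)^{-1}=r^{-1}+t^{-1}$ for some $r\ne t$, and $r/t$ would be
a root of $X^2+X+1$. There is no such root in $\F_8$, so the partial spread is
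complete.
\end{example}

\section{The numbers of isomorphism types}\label{sec:numbers}

The following numbers are quoted from \cite{HKK}. They are neither proved nor
used in this note.
\[
\begin{array}{l|l|r}
 & \text{subdivision} & \text{total}\\ \hline
\text{size }17 & 150,\ 180,\ 385\text{ for types }(3^1),(2^11^4),(1^7) & 715\\
\text{size }16,\text{ extendible}
 & 37,\ 69,\ 3293,\ 7058\text{ for }d=3,2,1,0 & 10457\\
\text{size }16,\text{ complete} & & 3988
\end{array}
\]
The second row is computed there from the first by deleting blocks. The first and
third rows come from two exhaustive searches. Apart from the hole structure, the
exhaustiveness of these searches rests on two facts, which follow quickly from
Theorems~\ref{thm:17} and~\ref{thm:16}.

\begin{lemma}
Let $\cS$ be a partial plane spread in $\PG(6,2)$.
\begin{enumerate}[(a)]
\item If $\#\cS=17$, there are two hyperplanes which contain three blocks each
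and have exactly one block in common.
\item If $\#\cS=16$ and $\cS$ is complete, there are seven hyperplanes with
exactly three holes. Each contains three blocks, and the stabilizer of $N$ in
$\GL(V)$ permutes them transitively.
\end{enumerate}
\end{lemma}

\begin{proof}
A block meets a hyperplane in $7$ or $3$ points. So a hyperplane containing $i$
blocks has $63-3\#\cS-4i$ holes.

(a) Eight linear forms are identically $1$ on the affine solid $N$. Their kernels
have no holes and hence contain three blocks each. As $8\cdot3>17$, two of them
share a block. They share only one, because two blocks span a hyperplane.

(b) Three holes correspond to $i=3$. A hyperplane avoiding $p$ has seven holes,
so a hyperplane with three holes passes through $p$ and contains exactly one of
the seven lines. For each line there is exactly one such hyperplane: the kernel
of the form on $V/\langle p\rangle$ that equals $1$ on the other six points of
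the projective basis. Every permutation of the projective basis is induced by a
linear map, and any lift of it to $V$ that fixes $p$ stabilizes $N$.
\end{proof}

Thus the present note can replace the theoretical part of the proofs of
\cite[Th.~1 and~2]{HKK}. The searches themselves remain necessary for the
numbers, and we have neither shortened nor repeated them.

\begin{thebibliography}{99}

\bibitem{Beutelspacher}
A.~Beutelspacher.
Partial spreads in finite projective spaces and partial designs.
\emph{Math. Z.}, 145(3):211--229, 1975.

\bibitem{HHKKW}
D.~Heinlein, T.~Honold, M.~Kiermaier, S.~Kurz, and A.~Wassermann.
Projective divisible binary codes. arXiv:1703.08291, 2017.

\bibitem{HongPatel}
S.~J. Hong and A.~M. Patel.
A general class of maximal codes for computer applications.
\emph{IEEE Trans. Comput.}, C-21(12):1322--1331, 1972.

\bibitem{HKK}
T.~Honold, M.~Kiermaier, and S.~Kurz.
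Classification of large partial plane spreads in $\PG(6,2)$ and related
combinatorial objects. arXiv:1606.07655, 2016.

\bibitem{HKK2}
T.~Honold, M.~Kiermaier, and S.~Kurz.
Partial spreads and vector space partitions.
In \emph{Network Coding and Subspace Designs}, pages 131--170. Springer, Cham,
2018.

\bibitem{HOR}
N.~Huang, D.~Ofek, and Z.~Reichstein.
Quadratic forms and Reed--Muller codes. arXiv:2611.39314, 2026.

\bibitem{KT}
T.~Kasami and N.~Tokura.
On the weight structure of Reed--Muller codes.
\emph{IEEE Trans. Inf. Theory}, 16(6):752--759, 1970.

\bibitem{KK}
T.~K\"orner and S.~Kurz.
Lengths of divisible codes with restricted column multiplicities.
\emph{Adv. Math. Commun.}, 18(2):505--534, 2024.

\bibitem{KM}
E.~S. Kramer and D.~M. Mesner.
$t$-designs on hypergraphs.
\emph{Discrete Math.}, 15(3):263--296, 1976.

\bibitem{Kurz}
S.~Kurz.
Divisible codes. arXiv:2112.11763, 2021.

\bibitem{Pless}
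V.~Pless.
A classification of self-orthogonal codes over $\mathrm{GF}(2)$.
\emph{Discrete Math.}, 3:209--246, 1972.

\end{thebibliography}

\end{document}
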